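\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fac}{Fact}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{que}{Question}

\newcommand{\z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathscr P}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dch}{{\rm DC}{\small$1\!\tfrac12$}}

\title{Measure-theoretic chaos is chaos in every model\footnotetext{\emph{Mathematics Subject Classification:} 37A05, 37A35, 37B05, 37B20.\newline
\emph{Keywords and phrases:} measure-theoretic chaos, distributional chaos, topological model, tightness, rank one, Borsuk--Ulam theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which ergodic systems force distributional chaos in their topological models. 1.~Every model of an ergodic system is DC2 chaotic if and only if the system is measure-theoretically chaotic in the sense of Downarowicz and Lacroix. The same holds for their three stronger notions. Likewise, a system is tight in the sense of Ornstein and Weiss if and only if it has a mean distal model. 2.~The characterization of chaos fails if only minimal, or only uniquely ergodic, models are admitted. Using a Borsuk--Ulam theorem we construct a rank one system which is not measure-theoretically chaotic, although all such models of it are uniformly DC1 chaotic. 3.~Uniform DC2 which survives the removal of every null set does not imply \dch. This answers a question of Downarowicz and Lacroix.
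\end{abstract}

\section{Introduction}

Distributional chaos, which goes back to Schweizer and Sm\'ital \cite{SS}, is a property of a topological dynamical system, and the scrambled sets that witness it are null sets. It can therefore appear or disappear when a system is replaced by a measure-theoretically isomorphic one. Sometimes, however, the invariant measure leaves no choice. Downarowicz \cite{D} showed that positive entropy forces the chaos DC2, also known as mean Li--Yorke chaos. Downarowicz and Lacroix \cite{DL} then isolated an isomorphism invariant, \emph{measure-theoretic chaos}, which is strictly weaker than positive entropy and still forces DC2 in every topological model. Is it the \emph{only} measure-theoretic cause of DC2? In other words, does every ergodic system without measure-theoretic chaos have a model without DC2?

For Li--Yorke chaos the corresponding problem has a complete solution. If an ergodic system is not measure distal, all its models are Li--Yorke chaotic (Blanchard, Glasner, Kolyada and Maass \cite{BGKM}). If it is measure distal, it has a minimal distal model (Lindenstrauss \cite{L}). The latter theorem rests on the description of measure distal systems as towers of isometric extensions. For DC2 we face two difficulties.
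\begin{itemize}
\item No structure theory is available for systems without measure-theoretic chaos. We only know that, in any given model, the chaos disappears once a certain null set is removed.
\item This null set may be residual. Its complement has to be compactified again, and the points added in the process may form new scrambled sets.
\end{itemize}
We overcome both with a compactification in which every point, except for one fixed point, copies the statistical behavior of a point from a prescribed set of full measure (Theorem~\ref{cone}). Our results are as follows.
\begin{itemize}
\item An ergodic system is measure-theoretically chaotic if and only if all its models are DC2 chaotic. The same is true for the other three pairs of notions introduced in \cite{DL} (Theorem~\ref{main}).
\item An ergodic system is tight, in the sense of Ornstein and Weiss \cite{OW}, if and only if it has a mean distal model (Theorem~\ref{tight}).
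\item In contrast with the theorems of Lindenstrauss and of Jewett and Krieger, the model without chaos cannot always be chosen minimal, nor uniquely ergodic. There is a system without measure-theoretic chaos all of whose minimal models, and all of whose uniquely ergodic models, are uniformly DC1 chaotic (Theorem~\ref{minimal}).
\item Uniform measure-theoretic chaos does not imply measure-theoretic$^+$ chaos. Hence uniform DC2 persistent under removing null sets does not imply \dch\ (Theorem~\ref{plus} and Corollary~\ref{q1}). This settles both parts of Question~1 in \cite{DL} and confirms the conjecture made there.
\end{itemize}

Several ingredients come from elsewhere. Slow damping of orbits towards a fixed point is the mechanism of an example of Katznelson and Weiss \cite{KW}, developed by Akin and Glasner \cite{AG}; lifts of Cantor systems to similar spaces are studied in \cite{CDV}. To make the damping respect ergodic averages at every point we use the iteration of the maximal operator due to Rubio de Francia \cite{R}. The obstruction for minimal models is the gap between topological and measurable recurrence discovered by K\v r\'\i\v z \cite{K}. We combine it with the spacers of Chacon's transformation and with Ornstein's random spacers \cite{O}.

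\section{Review of chaos and tightness}

A \emph{topological system} is a continuous map of a compact metric space. We assume that all metrics are bounded by 1. An \emph{ergodic system} is an ergodic measure-preserving transformation of a standard probability space. A \emph{model} of an ergodic system is a topological system with an invariant Borel probability measure which makes it isomorphic to the given one. By the Jewett--Krieger theorem \cite{J,Kr}, every invertible ergodic system has a model which is a minimal and uniquely ergodic homeomorphism.

Given two points $x,x'$ of a topological system $(X,T)$, write $d_n=d(T^nx,T^nx')$. The pair is \emph{mean proximal} if
$$
\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}d_n=0,
$$
or, equivalently, if $\{n\ge0:d_n<t\}$ has upper density 1 for every $t>0$. We call the pair \emph{$(s,\eta)$-separated} if $\{n\ge 0:d_n\ge s\}$ has upper density at least $\eta$.

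\begin{defn}
A mean proximal pair is
\begin{itemize}
\item \emph{DC2-scrambled} if it is $(s,\eta)$-separated for some $s,\eta>0$;
\item \emph{\dch-scrambled} if for every $\eta<1$ it is $(s_\eta,\eta)$-separated for some $s_\eta>0$;
\item \emph{DC1-scrambled} if it is $(s,1)$-separated for some $s>0$.
\end{itemize}
A set is scrambled if all its pairs of distinct points are. The system is \emph{chaotic}, in the respective sense, if it has an uncountable scrambled set. The chaos is \emph{uniform} if the parameters can be chosen independently of the pair in this set.
\end{defn}

The notions of \cite{DL} use, instead of a metric, a \emph{refining} sequence $(\p_k)$ of finite partitions, that is, an increasing sequence which generates the sigma-algebra.

\begin{defn}
Consider a pair for which there is a set of times of upper density~$1$ along which, for every $k$, the two orbits eventually lie in a common atom of $\p_k$. The pair is \emph{$(\p_k)$-scrambled} if, for some $\eta>0$, some $\p_k$ separates the orbits along a set of times of upper density at least $\eta$. It is \emph{$(\p_k)^+$-scrambled} if such a $k$ exists for every $\eta<1$.

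An ergodic system is \emph{measure-theoretically} (\emph{measure-theoretically$^+$}) \emph{chaotic} if it has an uncountable $(\p_k)$-scrambled ($(\p_k)^+$-scrambled) set for every refining sequence. The uniform versions require the parameters to be independent of the pair.
\end{defn}

Thus there are four \emph{kinds} of chaos for ergodic systems: measure-theoretic, uniform measure-theoretic, measure-theoretic$^+$ and uniform measure-theoretic$^+$. Their topological \emph{counterparts} are DC2, uniform DC2, \dch\ and uniform \dch, respectively. We need the following results.

\begin{fac}[{\cite[Theorems 1, 2, 5 and 6]{DL}}]\label{dl}
Each of the four kinds of chaos is an isomorphism invariant, and has the following properties.
\begin{enumerate}[\rm(1)]
\item Fix one refining sequence. An ergodic system is chaotic if and only if every set of full measure contains an uncountable set which is scrambled, in the corresponding sense, for this sequence.
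\item Fix one model. An ergodic system is chaotic if and only if every set of full measure in the model contains an uncountable set which is scrambled in the sense of the topological counterpart.
\item Every ergodic system of positive entropy is chaotic.
\end{enumerate}
\end{fac}

Now let $T$ be a homeomorphism. A pair is \emph{mean asymptotic}\footnote{These are the pairs called ``mean proximal'' in \cite{OW}.} if $\frac1{2N+1}\sum_{|n|\le N}d_n\to0$. The homeomorphism is \emph{mean distal} if no two distinct points are mean asymptotic. An invertible ergodic system, modeled by a homeomorphism, is \emph{tight} if some set of full measure contains no two distinct mean asymptotic points. Tightness does not depend on the model \cite{OW}. It implies zero entropy \cite{OW,H}.

\section{A model without exceptional points}

In this section, averages and densities may be taken along the intervals $[0,N)$ or along the intervals $[-N,N]$. All statements hold for both choices.

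\begin{thm}\label{cone}
Let $T$ be a uniquely ergodic homeomorphism of a compact metric space $(X,d)$, with invariant measure $\mu$, and let $X_0$ be any set of full measure. There exist
\begin{itemize}
\item an invariant Borel set $X_1\subset X_0$ of full measure,
\item a homeomorphism $S$ of a compact metric space $(Y,\rho)$, with a fixed point $o$,
\item Borel injections $\iota_c:X_1\to Y$, $0<c\le1$, with $\iota_cT=S\iota_c$,
\end{itemize}
such that the sets $\iota_c(X_1)$ and $\{o\}$, called \emph{sheets}, partition $Y$, and the following holds.
\begin{enumerate}[\rm(a)]
\item If $y,y'$ lie in different sheets, then the averages of $\rho(S^ny,S^ny')$ have a positive lower limit.
\item For every $c$ and every $\e>0$ there is $\delta>0$ with the following property. Let $x,x'\in X_1$ be arbitrary, and put $d_n=d(T^nx,T^nx')$ and $\rho_n=\rho(S^n\iota_cx,S^n\iota_cx')$. Then, outside a set of times of upper density less than $\e$,
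$$
d_n<\delta\implies\rho_n<\e\qquad\text{and}\qquad\rho_n<\delta\implies d_n<\e.
$$
\end{enumerate}
\end{thm}

For a nonnegative function $f$ on $X$ let
$$
Mf(x)=\sup_{N\ge0}\frac1{2N+1}\sum_{|n|\le N}f(T^nx).
$$
By Wiener's dominated ergodic theorem, $\|Mf\|_2\le C\|f\|_2$ for a constant $C\ge1$. If $f$ is continuous, its averages converge uniformly by unique ergodicity. They then form an equicontinuous family, so $Mf$ is continuous.

\begin{lem}\label{weight}
There are continuous functions $g_k\ge0$, $k\ge1$, such that
\begin{enumerate}[\rm(i)]
\item $g=\sum_kg_k$ is integrable, and $g=\infty$ at every point outside $X_0$;
\item $e^{-1/k}g_k\le g_k\circ T\le e^{1/k}g_k$ everywhere;
\item $Mg_k\le2Cg_k$ everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Choose open sets $U_j\supset X\setminus X_0$ with $\mu(U_j)\le4^{-j}$, $j\ge1$. The indicator of $U_j$ is the pointwise limit of an increasing sequence of nonnegative continuous functions. Taking differences along a fast subsequence, we write it as $\sum_{k\ge j}f_{j,k}$, with $f_{j,k}\ge0$ continuous and $\|f_{j,k}\|_2\le2^{-k}$. The functions $f_k=\sum_{j\le k}f_{j,k}$ satisfy $\|f_k\|_2\le k2^{-k}$, and $\sum_kf_k=\infty$ outside $X_0$. Put
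$$
\tilde f_k=\sum_{n\in\z}e^{-|n|/k}f_k\circ T^n,\qquad g_k=\sum_{i\ge0}(2C)^{-i}M^i\tilde f_k .
$$
Both series converge uniformly, so $g_k$ is continuous. We have $g_k\ge f_k$ and $\|g_k\|_2\le2(2k+1)k2^{-k}$, which gives (i). The inequalities (ii) hold for $\tilde f_k$. They pass to $g_k$ because $M$ is monotone, positively homogeneous and commutes with $T$. Finally, (iii) follows from the countable subadditivity of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $X_1=\{g<\infty\}$. This set is invariant by (ii). The function $w=e^{-g}$ is upper semicontinuous and is positive exactly on $X_1$. Consider the cone over $X$, that is, $X\times[0,1]$ with $X\times\{0\}$ collapsed to a point $o$, with the metric
$$
\rho\bigl((x,r),(x',r')\bigr)=|r-r'|+\min(r,r')\,d(x,x').
$$
Let $Y$ be its compact subset $\{(x,r):r\le w(x)\}$. Define
$$
\iota_c(x)=(x,cw(x)),\qquad S\iota_c(x)=\iota_c(Tx),\qquad So=o.
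$$
The sheets partition $Y$, and $S$ is a bijection.

We check that $S$ is continuous. For $r>0$ we have $S(x,r)=(Tx,re^{g(x)-g(Tx)})$. On the relatively open set $\{r>e^{-L}\}\subset Y$ we have $g(x)\le L$, and there, by (ii),
$$
\sum_{j\ge k}|g_j(x)-g_j(Tx)|\le(e^{1/k}-1)L .
$$
So on this set $g-g\circ T$ is a uniform limit of continuous functions, and $S$ is continuous off $o$. Next, (ii) gives $g\circ T\ge g/e$. Hence the height $cw(Tx)$ of $S(x,r)$ is at most $(cw(x))^{1/e}=r^{1/e}$, and $S$ is continuous at $o$. Thus $S$ is a homeomorphism.

Put $r_k=\sum_{j>k}g_j$. We claim that, for \emph{every} $x\in X_1$,
\begin{equation}\label{tail}
\text{the averages of }r_k(T^nx)\text{ have upper limit at most }\textstyle\int r_k\,d\mu .
\end{equation}
Indeed, for $l>k$ the function $r_k-r_l$ is continuous, so its averages converge to its integral. All averages of $r_l$ at $x$ are at most $2Mr_l(x)\le4Cr_l(x)$, by (iii), and this tends to zero with $l$.

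The function $w_k=e^{-g_1-\dots-g_k}$ is continuous and positive, and $0\le w_k-w\le r_k$. By \eqref{tail}, the averages of $w$ converge to $\int w\,d\mu>0$ at every point of $X_1$. So the average height of every orbit in $\iota_c(X_1)$ is $c\int w\,d\mu$, while $o$ has height $0$. Since $\rho$ dominates the difference of heights, (a) follows.

For (b), choose $k$ with $\int r_k\,d\mu<\e^2/8$. By \eqref{tail}, the times at which $r_k(T^nx)$ or $r_k(T^nx')$ exceeds $\e/4$ have upper density less than $\e$. At all other times
$$
c\,e^{-\e/4}(\min w_k)\,d_n\ \le\ \rho_n\ \le\ d_n+|w_k(T^nx)-w_k(T^nx')|+\e/4 .
$$
It remains to use the uniform continuity of $w_k$.
\end{proof}

\section{Measure-theoretic chaos versus topological models}

\begin{thm}\label{main}
An ergodic system is measure-theoretically chaotic if and only if each of its models is {\rm DC2} chaotic. The same equivalence holds for uniform measure-theoretic chaos and uniform {\rm DC2}, for measure-theoretic$^+$ chaos and \dch, and for uniform measure-theoretic$^+$ chaos and uniform \dch.
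\end{thm}

\begin{proof}
Fix one of the four kinds of chaos. If the system is chaotic, so are all its models, by Fact~\ref{dl}(2).

Suppose it is not chaotic. By Fact~\ref{dl}(3) its entropy is zero, so it is invertible and has a Jewett--Krieger model $(X,T,\mu)$. By Fact~\ref{dl}(2), some set $X_0\subset X$ of full measure contains no uncountable scrambled set of the relevant type. Apply Theorem~\ref{cone}. The system $(Y,S)$, with the image of $\mu$ under $\iota_1$, is a model of our system.

Assume that $E\subset Y$ is an uncountable scrambled set. Its pairs are mean proximal, so by (a) it lies in one sheet: $E=\iota_c(E')$ with $E'\subset X_0$ uncountable. Take distinct $x,x'\in E'$, and for $\e>0$ let $\delta=\delta(c,\e)$ be as in (b). The times with $\rho_n<\delta$ have upper density $1$, so the times with $d_n<\e$ have upper density at least $1-\e$. As $\e$ is arbitrary, $(x,x')$ is mean proximal. Further, if $(\iota_cx,\iota_cx')$ is $(s,\eta)$-separated and $\e\le s$, then $(x,x')$ is $(\delta,\eta-\e)$-separated. The loss $\e$ is arbitrarily small, and $\delta$ does not depend on the pair. Hence $E'$ is scrambled in the same sense as $E$, and uniformly if $E$ is. This contradicts the choice of $X_0$.
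\end{proof}

\begin{thm}\label{tight}
An invertible ergodic system is tight if and only if it has a mean distal model.
\end{thm}

\begin{proof}
A system with a mean distal model is tight by definition. Conversely, in a Jewett--Krieger model of a tight system choose a set $X_0$ of full measure without distinct mean asymptotic points, and apply Theorem~\ref{cone}. A mean asymptotic pair in $Y$ lies in one sheet, by (a). So it is either $(o,o)$ or of the form $(\iota_cx,\iota_cx')$. In the latter case $(x,x')$ is mean asymptotic by (b), and hence $x=x'$.
\end{proof}

In both theorems we may replace $Y$ by the support of the measure, and so obtain a transitive model with a fully supported measure.

\section{Measure-theoretic chaos versus minimal models}

The model built above has a fixed point and a continuum of ergodic measures. One might expect that a more careful construction would produce a strictly ergodic one. For Theorem~\ref{main} this is impossible.

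\begin{thm}\label{minimal}
There is a rank one system with the following two properties.
\begin{enumerate}[\rm(a)]
\item There are a finite partition $\p$ and a set $X_0$ of full measure such that the orbits of any two distinct points of $X_0$ are separated by $\p$ along a set of times of lower density at least $1/2000$. In particular, the system is not measure-theoretically chaotic.
\item Every minimal model, and every uniquely ergodic model, of the system is uniformly {\rm DC1} chaotic.
\end{enumerate}
\end{thm}

Here is the idea. For $s$ in a certain set $R\subset\z$, an orbit and its shift by $s$ will be able to slip into alignment. Apart from slips by $\pm s$, $\pm2s$ and a few small integers, there will be no way for two typical orbits to approach each other. Each of these shifts changes the $\p$-symbol at every point of one fixed set of positive measure, and this gives (a). On the other hand, every translate of $R$ will be a set of topological recurrence. In a minimal model this makes the slipping pairs dense, and (b) follows.

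We start with two combinatorial lemmas. Intervals are intervals of integers, and $\z_p=\z/p\z$. The first lemma is a version modulo $p$ of the main step in \cite{K}. Similar Ramsey statements are proved in \cite{FS,S}, and the space of step functions used below is that of Alon \cite{A}. We use Dold's theorem (\cite{Do}, see also \cite[Section 6.2]{M}): \emph{there is no equivariant continuous map from an $n$-connected $\z_p$-space to a free $\z_p$-complex of dimension at most $n$.}

\begin{lem}\label{ramsey}
Let $p$ be a prime, $a\in\z_p$, $q\ge1$ and $\e>0$. There are an integer $J\ge1$, a function $\chi:[0,J)\to\z_p$, a set $G\subset[0,J)$ with $\#G\ge(1-\e)J$, and a finite set $D\subset\z$ such that
\begin{enumerate}[\rm(1)]
\item if $j\in G$, $r\in D$ and $\lambda\in\{\pm1,\pm2\}$, then $j+\lambda r\in[0,J)$ and $\chi(j+\lambda r)=\chi(j)+\lambda a$;
\item for every coloring of $\z$ with $q$ colors there are $j\in\z$ and $r\in D$ such that $j$ and $j+r$ have the same color.
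\end{enumerate}
\end{lem}

\begin{proof}
Let $b=q(p-1)$. Call a pair of vectors $v,v'\in\z_p^m$ an \emph{edge} if $v'-v$ equals $a$ in all but at most $2b$ coordinates. We first show that, for every $m$, any coloring of $\z_p^m$ with $q$ colors has a monochromatic edge.

Let $K$ be the join of $b+1$ copies of $\z_p$. It is $(b-1)$-connected. A point of $K$ is a division of the unit interval into $b+1$ consecutive, possibly degenerate, pieces, each nondegenerate piece carrying a label from $\z_p$. The group $\z_p$ acts by adding a constant to all labels. Regard the pieces as half-open, and let $\psi(z)\in\z_p^m$ list the labels which $z\in K$ assigns to the points $\frac1{m+1},\dots,\frac m{m+1}$. The map $\psi$ is equivariant. Every $z$ has a neighborhood on which $\psi$ differs from $\psi(z)$ in at most $b$ coordinates, since only the labels at the $b$ cut points of $z$ can change.

Let $F_i\subset K$ be the closure of the set where $\psi$ has color $i$. Define $f:K\to\mathbb R^q$ by $f_i=\dist(\cdot,F_i)$, with $f_i=1$ if $F_i$ is empty. Then $f$ is constant on some orbit. Otherwise, subtracting the mean from the $p$-tuple $(f(z+\alpha))_{\alpha\in\z_p}$ and normalizing, we would map $K$ equivariantly to a sphere of dimension $b-1$, on which the cyclic shift acts freely because $p$ is prime. This contradicts Dold's theorem. Since the sets $F_i$ cover $K$, one of them contains a whole orbit, and in particular two points $z$ and $z+a$. Approximating them by points of color $i$ and applying $\psi$, we get a monochromatic edge.

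Let $M$ be a multiple of $p$ and let $J=M^m$. For $j\in[0,J)$ let $v(j)\in\z_p^m$ be the vector of the digits of $j$ in base $M$, reduced modulo $p$, and let $\chi(j)$ be a most frequent entry of $v(j)$. For $v\in\z_p^m$ put $\langle v\rangle=\sum_{l=0}^{m-1}v_lM^l$, with the entries represented in $[0,p)$. Let $D$ consist of the differences $\langle v'\rangle-\langle v\rangle$ over all edges. Then (2) holds.

Let $G$ consist of those $j$ whose digits all lie in $[2p,M-2p)$ and for which $\chi(j)$ occurs in $v(j)$ more often than any other value by a margin exceeding $4b$. For $j\in G$, the addition of $\lambda r$ produces no carries, so it adds $\lambda a$ to all but at most $2b$ entries of $v(j)$. This gives (1). Finally, $v(j)$ is uniformly distributed and $b$ does not depend on $m$. By the central limit theorem, the proportion of $j$ violating the margin condition tends to zero with $m$. Choosing first $m$ and then $M$ large, we get $\#G\ge(1-\e)J$.
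\end{proof}

For a sequence $\sigma$ we write $\partial\sigma(i)=\sigma(i+1)-\sigma(i)$.

\begin{lem}\label{noise}
If $L$ is large enough and $L\le Q\le L^2$, there is $\sigma:[0,Q]\to\{0,1\}$ such that $\partial\sigma$ takes each of the values $0$ and $1$ at least $Q/5$ times, and its restrictions to any two different intervals of length $L$ differ in at least $L/3$ places.
\end{lem}

\begin{proof}
Choose $\sigma$ by tossing a fair coin. The first property holds with probability tending to $1$, by the law of large numbers. For $u>0$, given $\sigma(0),\dots,\sigma(i+u)$, the event $\partial\sigma(i+u)\ne\partial\sigma(i)$ has probability at least $1/2$. So the second property fails for a given pair of intervals with probability exponentially small in $L$. There are at most $L^4$ pairs.
\end{proof}

\medskip\noindent{\bf The construction.}
Let $\e_k=2^{-k}/100$ for $k\ge0$. We will define words $B_k$ of lengths $h_k$, indexed by $[0,h_k)$, and sets $A_k\subset[0,h_k)$. The word $B_0$ consists of $h_0$ distinct letters, and $A_0=[9,h_0-9)$. With one more letter $*$ as the spacer, we put
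$$
B_{k+1}=B_k*^{\gamma_k(0)-h_k}B_k*^{\gamma_k(1)-h_k}\cdots B_k*^{\gamma_k(Q_k-1)-h_k}.
$$
The displayed copies of $B_k$ are the \emph{$k$-blocks}. The one with index $i$ starts at $c_k(i)=\sum_{j<i}\gamma_k(j)$. The set $A_{k+1}$ will be the union of the sets $c_k(i)+A_k$ over at least $(1-\e_k)Q_k$ indices $i$.

Call an integer $d$ \emph{$k$-safe} if, for every $n\in A_k$, both $n\pm d$ lie in $[0,h_k)$ and $B_k[n\pm d]\ne B_k[n]$. A $k$-safe number is $(k+1)$-safe. The numbers $\pm1,\dots,\pm9$ are $0$-safe. In step $k$ we will arrange, for an integer $L_k\ge2$, that
\begin{enumerate}[(A)]
\item $h_k\le\gamma_k(i)\le(1+\e_k)h_k$ for all $i$, and $L_k\le\e_kQ_k$;
\item the restrictions of $\gamma_k$ to two different intervals of length $L_k$ differ in at least $L_k/4$ places;
\item the sums of $\gamma_k$ over two intervals of equal length, at most $3L_k$, either coincide or differ by a $k$-safe number of absolute value at most $\e_kh_k$.
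\end{enumerate}
In every step $L_k$, and with it $h_{k+1}$, can be taken arbitrarily large, and so can $h_0$. By the prime number theorem we may thus assume, for all $k$, that $\e_kh_k\ge k+18$ and that there is a prime between $h_k+2$ and $(1+\e_k)h_k-2$. Note that then
$$
\#A_k\ge0.99\prod_{j}\frac{1-\e_j}{1+\e_j}\,h_k\ge0.9h_k .
$$
There are two types of steps. In their description we omit the subscript $k$ from $L,Q,\gamma$ and $c$.

\smallskip
\emph{A slip step for $s$.} Here $s$ and $2s$ are $k$-safe and $2|s|\le\e_kh_k$. Take $L$ large, $Q=L^2$, and $\sigma$ from Lemma~\ref{noise}. Put
$$
\gamma(i)=h_k+|s|+|s|\,\partial\sigma(i),
$$
and use all indices in $A_{k+1}$. The sums in (C) differ by $0$, $\pm s$ or $\pm2s$, so (A)--(C) hold.

\smallskip
\emph{A recurrence step for $(t,q)$.} Here $t\in\z$ and $q\ge1$. Choose a prime $p$ as above. Apply Lemma~\ref{ramsey} with $a=t-4$ and $\e=\e_k/2$, and represent the values of $\chi$ in $[0,p)$. Fix an integer $H\ge10p/\e_k$. For a large $L$ put $P=HL$ and $Q=JP$, and take $\sigma$ from Lemma~\ref{noise}. Define $\tau:[0,Q]\to[0,p)$, with $\tau(0)=0$, as follows. On the segment $[jP,(j+1)P]$ it moves to the value $\chi(j)$ by unit jumps, made at $jP,jP+3L,jP+6L,\dots$, and then stays there. Thus
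\begin{equation}\label{plateau}
\tau(jP+i_0)=\chi(j)\quad\text{for }3pL\le i_0<P.
\end{equation}
Put
$$
\gamma(i)=p+\partial\tau(i)+\partial\sigma(i).
$$
An interval of length at most $3L$ contains at most one jump of $\tau$. So the sums in (C) differ by at most $4$, and (A)--(C) hold. In $A_{k+1}$ we use the indices $i=jP+i_0$ with $j\in G$ and $4pL\le i_0<P-L$. Their proportion is at least $1-\e_k$. Finally, set
$$
R_k=\{t+pPr:r\in D\}.
$$

\emph{For every $s\in R_k$, the numbers $s$ and $2s$ are $(k+1)$-safe.} To see this, let $s=t+pPr$ and $\lambda\in\{\pm1,\pm2\}$, and let $i=jP+i_0$ be an index used in $A_{k+1}$. By Lemma~\ref{ramsey}(1), the number
$$
\theta=\frac{\chi(j)+\lambda(t-4)-\chi(j+\lambda r)}p
$$
is an integer, and $|\theta|\le L$ if $L$ is large. Put $i'=i+\lambda Pr+\theta$. By \eqref{plateau}, $\tau(i)=\chi(j)$ and $\tau(i')=\chi(j+\lambda r)$. Since $c(i)=pi+\tau(i)+\sigma(i)-\sigma(0)$, we get
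$$
c(i)+\lambda s=c(i')+d,\qquad\text{where }d=4\lambda+\sigma(i)-\sigma(i').
$$
Here $3\le|d|\le9$, so $d$ is $k$-safe. Hence $B_{k+1}[c(i)+n+\lambda s]=B_k[n+d]\ne B_k[n]$ for all $n\in A_k$, as claimed.

\smallskip
For even $k$ we perform recurrence steps, so that every pair $(t,q)$ occurs. Let $R$ be the union of the sets $R_k$. For odd $k$ we perform slip steps, so that every $s\in R$ occurs infinitely often. This can be done, since each $s\in R$ is admissible for all large $k$, and $s=1$ is always admissible.

Let $(X,\mu,T)$ be the rank one system obtained by cutting and stacking according to the words $B_k$. Its measure is finite by (A), and we normalize it. The system is invertible and ergodic. Its $k$th tower has $h_k$ levels, and the partitions into the levels of this tower and its complement form a refining sequence which separates points. Let $\p$ be the first of these partitions, so that the $\p$-name read along the $k$th tower is $B_k$. For $x$ in the $k$th tower, $n_k(x)\in[0,h_k)$ denotes its level.

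\medskip
We next show that a word $B_k$ is far from all its shifts. Let $e_k(t)$ be the number of $n$ with $n,n+t\in[0,h_k)$ and $B_k[n]\ne B_k[n+t]$.

\begin{lem}\label{local}
Let $i\ne i'$ be indices smaller than $Q_k-L_k$, and suppose that $|c_k(i)+t-c_k(i')|\le0.51h_k$. Then the $k$-blocks $i,\dots,i+L_k$ contain at least $L_kh_k/30$ of the positions counted in $e_{k+1}(t)$.
\end{lem}

\begin{proof}
Put $t_j=c_k(i+j)+t-c_k(i'+j)$ for $0\le j\le L_k$. Comparing block $i+j$ with block $i'+j$, we see that the number in question is at least $\sum_je_k(t_j)$. By (C), $|t_j|\le0.6h_k$. By (B) and (C), the difference $d=t_{j+1}-t_j$ is $k$-safe for at least $L_k/4$ values of $j$. For such a $j$, let $n\in A_k\cap[t_j,t_j+h_k)$. Since $B_k[n]\ne B_k[n+d]$, the letter $B_k[n-t_j]$ differs from one of these two letters. There are at least $0.3h_k$ such $n$, so $e_k(t_j)+e_k(t_{j+1})\ge0.3h_k$. Summing over $j$, we get $2\sum_je_k(t_j)\ge0.3h_kL_k/4$.
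\end{proof}

\begin{lem}\label{global}
If $0<|t|\le0.6h_k$, then $e_k(t)\ge h_k/200$.
\end{lem}

\begin{proof}
We prove by induction the stronger bound $e_k(t)\ge\frac{h_k}{182}\prod_{j<k}(1+\e_j)^{-1}$. It holds for $k=0$, where $e_0(t)=h_0-|t|$. By symmetry, let $t>0$. If $t\le0.6h_k$, then $e_{k+1}(t)\ge Q_ke_k(t)$, and the bound for $k+1$ follows from (A).

Suppose $0.6h_k<t\le0.6h_{k+1}$. For $i\le Q_k/3$, condition (A) gives
$$
c_k(i)+t\le0.94h_{k+1}\le c_k(Q_k-L_k-1).
$$
So there is $i'<Q_k-L_k$ with $|c_k(i)+t-c_k(i')|\le0.51h_k$, and necessarily $i'\ne i$. Apply Lemma~\ref{local} to all multiples $i$ of $L_k+1$ in $[0,Q_k/3]$. There are at least $Q_k/(6L_k)$ of them, and they give disjoint groups of blocks. Thus $e_{k+1}(t)\ge Q_kh_k/180\ge h_{k+1}/182$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}\,{\rm(a)}]
The sets $\{x:n_k(x)\in A_k\}$ decrease to a set $A$ of measure at least $0.9$. Let $X_0$ consist of the points which visit $A$ with density $\mu(A)$ and, for all large $k$, lie in the $k$th tower and satisfy
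\begin{equation}\label{far}
n_k(x)\le(1-\sqrt{\e_k})h_k .
\end{equation}
By the ergodic theorem and the Borel--Cantelli lemma, $X_0$ has full measure. Let $x,x'\in X_0$, and suppose that for arbitrarily large $N$ their $\p$-names differ at no more than $N/2000$ times in $[0,N)$. We must show that $x=x'$.

Take a large such $N$. Define $k$ by
$$
6L_{k-1}h_{k-1}\le N<6L_kh_k,
$$
and write $L=L_{k-1}$, $h=h_{k-1}$. Since $N<6\e_kh_{k+1}$, condition \eqref{far} shows that neither point reaches the top of the $(k+1)$st tower before time $N$.

Call a time $n<N$ \emph{bad} for $x$ if $T^nx$ is not in one of the lowest $h_k-3Lh$ levels of the $k$th tower. By (A), bad times come in runs of length at most $3Lh+\e_kh_k\le7\e_kh_k$. By \eqref{far}, each run is directly preceded by at least $(\sqrt{\e_k}-6\e_k)h_k$ nonnegative times which are not bad. The same applies to $x'$. As $k$ is large, at least $N/3$ times $n\in[0,N/2)$ are bad for neither point. By averaging, for one of these times $n$ the names differ in at most
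\begin{equation}\label{few}
\frac{9Lh}{2000}<\frac{Lh}{200}
\end{equation}
places of the interval $[n,n+3Lh)$.

Let $u$ and $u+t$ be the levels of $T^nx$ and $T^nx'$ in the $k$th tower. Choose $i$ with $u+h\le c_{k-1}(i)\le u+2.01h$, and $i'$ with $|c_{k-1}(i)+t-c_{k-1}(i')|\le0.51h$. The $(k-1)$-blocks $i,\dots,i+L$ lie in $[u,u+3Lh)$, and the blocks $i',\dots,i'+L$ lie in $[u+t,u+t+3Lh)$. If $i\ne i'$, then Lemma~\ref{local} contradicts \eqref{few}. If $i=i'$ and $t\neq0$, then Lemma~\ref{global}, applied to each of these blocks, contradicts \eqref{few}. Hence $t=0$. In other words, the $k$-blocks of $x$ and $x'$ which cover time $n$ start simultaneously.

Say that these are the $j$th and the $j'$th $k$-blocks after those which cover time $0$. Since $n<3L_kh_k$, we have $j,j'\le3L_k$. Passing to a subsequence of the numbers $N$, and exchanging the points if necessary, we may assume that $j\le j'$. Go back by $j$ blocks in both orbits. By (C), some $k$-block of $x'$ starts at the time $-n_k(x)-d$, where $d$ is zero or $k$-safe.

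This conclusion holds for infinitely many $k$. Suppose that $d$ is $k$-safe for infinitely many of them. Any fixed time $m\ge0$ is eventually covered by the same $k$-block of $x$ as time $0$. So the names of $x$ and $x'$ differ at every $m\ge0$ with $T^mx\in A$. These times have density at least $0.9$, contrary to our assumption. Therefore $d=0$, that is $n_k(x)=n_k(x')$, for infinitely many $k$. Thus $x=x'$.

For a refining sequence starting with $\p$, the set $X_0$ contains no scrambled pair. By Fact~\ref{dl}(1), the system is not measure-theoretically chaotic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}\,{\rm(b)}]
In a uniquely ergodic model the support of the measure is minimal. So it suffices to consider a minimal model $(Y,S)$. Assume first that $S$ is a homeomorphism. We identify $Y$ with $X$ modulo null sets, and we show that the $G_\delta$ set of mean proximal pairs is dense in $Y\times Y$. By Baire's theorem it is enough to find, for any nonempty open sets $U,V$ and any $\e\in(0,1)$, pairs in $U\times V$ whose average distance over $[0,N)$ is less than $2\e$, with $N$ arbitrarily large.

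By minimality, $W=U\cap S^{-t}V$ is nonempty for some $t$, and $Y=\bigcup_{l=0}^{q-1}S^{-l}W$ for some $q$. Consider a recurrence step for $(t,q)$, with its data $p,P,D$. Fix $y\in Y$, and color each $j\in\z$ by an $l<q$ such that $S^{pPj+l}y\in W$. By Lemma~\ref{ramsey}(2), $W$ meets $S^{-pPr}W$ for some $r\in D$. So for $s=t+pPr\in R$ the open set
$$
E=U\cap S^{-s}V
$$
is nonempty. By minimality, $\mu(E)>0$.

We will use the following observation. Suppose that for each $k$ we have two random points which lie in a common level of the $k$th tower, and whose distributions have densities bounded independently of $k$. Then their distance in $Y$ tends to zero in probability, and the probability that exactly one of them is in $E$ tends to zero. Indeed, both the identification with $Y$ and the indicator of $E$ are limits in measure of functions constant on the levels.

Let $k$ run over the slip steps for $s$. In each of them $\gamma_k$ takes two values, $\gamma$ and $\gamma+s$, each at no fewer than $Q_k/6$ indices $i<Q_k-1$. Let $Z$ and $Z'$ be the corresponding parts of the base of the $k$th tower. Then $T^\gamma Z$ and $T^{\gamma+s}Z'$ are contained in this base. Choose $z\in Z$, $z'\in Z'$ and an integer $n\in[(1-\e)h_k,h_k)$ uniformly and independently, and put
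$$
x=T^nz,\qquad x'=T^{n+s}z' .
$$
The distributions of $T^nz$ and $T^nz'$ have densities bounded in terms of $\e$ only. These densities are asymptotically invariant in $L^1$, so by ergodicity they converge weakly to $1$. By the observation, the probability that both $T^nz$ and $T^nz'$ lie in $E$ tends to $\mu(E)$. In this event $(x,x')\in U\times V$.

At the time $m=\gamma-n\le(\e+\e_k)h_k$, both $x$ and $x'$ arrive at the base of the $k$th tower. Apply the observation to $T^{\gamma+l}z$ and $T^{\gamma+s+l}z'$, with $l$ uniform in $[0,h_k)$. It shows that the average distance of the two orbits over $[m,m+h_k)$ tends to zero in probability. For large $k$ we obtain the required pair, with $N=m+h_k$.

Since $\mathrm{id}\times S$ is a homeomorphism, the set of pairs $(y,y')$ such that
\begin{equation}\label{both}
(y,y')\text{ and }(y,Sy')\text{ are both mean proximal}
\end{equation}
is a dense $G_\delta$ as well. The space $Y$ is infinite and minimal, hence perfect. By Mycielski's theorem \cite{My} it contains a Cantor set whose pairs of distinct points all satisfy \eqref{both}. As $S$ has no fixed points, there is $\beta>0$ with $\dist(y,Sy)\ge2\beta$ for all $y$. Whenever $\dist(S^ny,S^{n+1}y')<\beta$, we have $\dist(S^ny,S^ny')\ge\beta$. So every pair satisfying \eqref{both} is $(\beta,1)$-separated, and the Cantor set is uniformly DC1-scrambled.

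If $S$ is not invertible, its natural extension is again a minimal model, and we find the Cantor set there. Property \eqref{both} survives the projection to $Y$, where it again implies $(\beta,1)$-separation for some fixed $\beta>0$. So the projection is injective on the Cantor set, and its image is uniformly DC1-scrambled.
\end{proof}

\section{Measure-theoretic chaos versus measure-theoretic$^+$ chaos}

Theorem~\ref{main} allows us to produce topological examples while ignoring null sets. We use it to answer Question~1 of \cite{DL}.

\begin{thm}\label{plus}
There is an ergodic system which is uniformly measure-theoretically chaotic but not measure-theoretically$^+$ chaotic.
\end{thm}

\begin{proof}
Let $Z$ be the group of $3$-adic integers with the ordinary integers removed, equipped with the Haar measure. We view the digits $z_0,z_1,\dots$ of $z\in Z$ as elements of the field $\F_3$. For a given $z$, a \emph{$j$-block} is now a maximal interval of integers $n$ on which the digits of $z+n$ with indices at least $j$ are constant. It has length $3^j$. The \emph{central} $j$-blocks, those containing $0$, exhaust $\z$.

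Let $k_m=m^2$. For $m\ge1$ choose $\pi(m)\in[0,m)$ so that every value $0,1,2,\dots$ is taken infinitely often. Define functions $\varphi_m:Z\to\{0,1\}\subset\F_3$ by $\varphi_0=1$ and
$$
\varphi_m(z)=\begin{cases}\varphi_{\pi(m)}(z)&\text{if }z_{k_m}=0,\\ 0&\text{if }z_{k_m}=1,\\ 1&\text{if }z_{k_m}=2.\end{cases}
$$
Let $C_m$ be the linear span of $\varphi_0,\dots,\varphi_m$. Its elements depend only on the digits $z_{k_1},\dots,z_{k_m}$. If $f=f'+a\varphi_m$ with $f'\in C_{m-1}$, then setting $z_{k_m}=0,1,2$ gives the three \emph{sections} of $f$:
\begin{equation}\label{sections}
f'+a\varphi_{\pi(m)},\qquad f',\qquad f'+a .
\end{equation}
They belong to $C_{m-1}$. If $a\ne0$, the last two differ everywhere. It follows by induction that
\begin{equation}\label{third}
\text{a nonzero element of }C_m\text{ is nonzero on a set of measure at least }1/3 .
\end{equation}

Let $H_z$ be the compact group of all $v\in\F_3^\z$ which, for every $m$ and on every $k_{m+1}$-block, have the form $v(n)=f(z+n)$ with some $f\in C_m$. The sequences $\varphi_m(z+\cdot)$ span a dense subgroup of $H_z$, and the shift maps $H_z$ onto $H_{z+1}$. Our space $X$ consists of the pairs $(z,x)$, where $x=(x^0,x^1,\dots)$ and all $x^i\in H_z$. It carries the measure which is Haar on $Z$ and Haar on each fiber. We define $T^t(z,x)=(z+t,\tilde x)$, where
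\begin{gather*}
\tilde x^i(n)=x^i(n+t)\quad(i\ge1),\\
\tilde x^0(n)=x^0(n+t)+\sum_{i\ge1}\bigl((z+t)_i-z_i\bigr)\,x^i(n+t).
\end{gather*}
The sum is finite. This is an action of $\z$ by continuous isomorphisms between the fibers, so it preserves the measure. Let $\p_r$ be the partition according to the values of $z_i$ and $x^i(n)$ for $i\le r$ and $|n|\le r$. These partitions form a refining sequence.

\smallskip
A \emph{chain} for $z$ is a sequence $m_0<m_1<\cdots$ such that $\pi(m_l)=m_{l-1}$ and $z_{k_{m_l}}=0$ for all $l\ge1$. Its \emph{limit} is the sequence $u\in H_z$ which equals $\varphi_{m_{l-1}}(z+\cdot)$ on the central $k_{m_l}$-block, for every $l\ge1$. Let $\ell_l$ be the length of this block and $b_l$ the first integer to the right of it. On $[b_l,b_{l+1})$ the sequence $u$ has period $3\ell_l$, and it starts with $\ell_l$ zeros followed by $\ell_l$ ones. Consequently, for every $r$,
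\begin{equation}\label{zeros}
\{t\ge0:u=0\text{ on }[t-r,t+r]\}\text{ has lower density at least }1/3 .
\end{equation}
For a sequence $a=(a_0,a_1,\dots)$ in $\F_3$ write $au=(a_0u,a_1u,\dots)$. At all times from the set in \eqref{zeros}, the orbits of $(z,x)$ and $(z,x+au)$ lie in a common atom of $\p_r$.

Call a chain \emph{fast} if $b_l/\ell_l\to0$. For a fast chain, the union of the intervals $[b_l+l,b_l+\ell_l-l)$ has upper density $1$, so the pair $(z,x),(z,x+au)$ satisfies the first requirement of scrambling. For almost every $z$ there are fast chains with any prescribed $m_0$ and with $m_1$ arbitrarily large. Indeed, by the second Borel--Cantelli lemma, for all $m'$ and $l$ there are almost surely infinitely many $m\in\pi^{-1}(m')$ such that $z_{k_m}=0$ and the $l$ preceding digits equal $2$.

\smallskip
\emph{The system is ergodic.} Let $F$ be the almost everywhere limit of the ergodic averages of a $\p_r$-measurable function. Fix a typical $z$. The translations preserving $F(z,\cdot)$, as an element of $L^2$, form a closed subgroup of the fiber. By the preceding paragraph it contains $au$ whenever $u$ is the limit of a fast chain. Letting $m_1\to\infty$, we see that it contains every $a\varphi_m(z+\cdot)$, so it is the whole fiber. Hence $F$ depends only on $z$. Being invariant, it is constant.

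\smallskip
\emph{The system is uniformly measure-theoretically chaotic.} Given a null set, choose a typical $z$ and the limit $u$ of a fast chain. By Fubini's theorem there is $x$ such that $(z,x+au)$ avoids the null set for almost every $a$ with $a_0=0$. Take two of these uncountably many points, corresponding to $a\ne a'$. At a time $t\in[b_l+\ell_l,b_l+2\ell_l)$ their coordinates $x^0(0)$ differ by
$$
\sum_{i\ge1}(a_i-a'_i)\bigl((z+t)_i-z_i\bigr).
$$
This interval is a $k_{m_l}$-block. For large $l$ the sum is a nonconstant affine function of the digits which vary in the block, so it is nonzero at two thirds of these times. Thus $\p_0$ separates the orbits with upper density at least $1/3$, and Fact~\ref{dl}(1) applies.

\smallskip
\emph{The system is not measure-theoretically$^+$ chaotic.} We discard a null set and assume that, for all large $m$, the digits of $z$ with indices in $[k_m,k_{m+1})$ are not all equal to $2$. Fix such a $z$ and a sequence $N_\nu\to\infty$. Call $v\in H_z$ \emph{thin} if the proportion of its nonzero entries in $[0,N_\nu)$ tends to zero. We claim that \emph{all nonzero thin sequences are multiples of the limit of a single chain.}

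Let $v\ne0$ be thin. For a large $\nu$ define $j$ and $m=m(\nu)$ by
$$
2\cdot3^j\le N_\nu<6\cdot3^j,\qquad k_{m-1}<j\le k_m .
$$
Let $I$ be the central $j$-block and $I'\subset[0,N_\nu)$ the next one. By the assumption on $z$, both lie in the central $k_{m+1}$-block, where $v$ is given by some $f=f'+a\varphi_m\in C_m$. On each of $I$ and $I'$, the sequence $v$ is given by one of the sections \eqref{sections}. The section on $I'$ is zero, by \eqref{third} and thinness. The section on $I$ is nonconstant, because $v$ is nonconstant and the blocks $I$ exhaust $\z$. So the digit with index $k_m$ increases by one modulo $3$ from $I$ to $I'$. The passage from $1$ to $2$ would make the section on $I$ constant. This leaves two cases.
\begin{itemize}
\item $z_{k_m}=0$ and $f=a\varphi_m$.
\item $z_{k_m}=2$ and the sections of $f$ are $0$, $-a\varphi_{\pi(m)}$ and $a(1-\varphi_{\pi(m)})$, where $a\ne0$ and $\varphi_{\pi(m)}$ is nonconstant.
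\end{itemize}
In both cases $v$ takes only one nonzero value on $I$. As $\nu$ is arbitrarily large, the same is true on all of $\z$. This excludes the second case, in which $v$ takes both values $a$ and $-a$. Hence $v=au$, where $u$ equals $\varphi_{m(\nu)}(z+\cdot)$ on the central $k_{m(\nu)+1}$-block for all large $\nu$. In particular, $u$ does not depend on $v$.

To see that $u$ is the limit of a chain, choose $m^*\ge1$ such that $u$ is nonconstant on the central $k_{m^*}$-block. Start from a large $m(\nu)$ and apply $\pi$ until the index drops below $m^*$. At every index $m\ge m^*$ met on the way we have $z_{k_m}=0$, since otherwise $u$ would be constant on the central $k_m$-block. The indices met in $[m^*,m(\nu)]$ are exactly those $m$ for which $u$ does not have period $3^{k_m}$ on the central $(k_m+1)$-block. So the finite chains obtained for different $\nu$ extend one another, and the claim follows.

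Now let $(z,x)$ and $(z',x')$ be distinct points satisfying the first requirement of scrambling. Then $z=z'$, and there is a sequence $N_\nu$ such that, for every $r$, the proportion of times in $[0,N_\nu)$ at which $\p_r$ separates the orbits tends to zero. Put $v^i=x'^i-x^i$. The sequences $v^i$ with $i\ge1$ are thin, so by the claim they are all multiples of one thin sequence. At a time $t$ outside its support, the coordinates $x^0(0)$ of the two orbits differ by $v^0(t)$. Hence $v^0$ is thin too. Thus $x'-x=au$, where $u$ is the limit of a chain. By \eqref{zeros}, no $\p_r$ separates the orbits with upper density greater than $2/3$. So a set of full measure contains no $(\p_r)^+$-scrambled pair, and Fact~\ref{dl}(1) completes the proof.
\end{proof}

\begin{cor}\label{q1}
There is a topological system which is not \dch\ chaotic, and which has an ergodic measure such that every set of full measure contains an uncountable uniformly {\rm DC2}-scrambled set.
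\end{cor}

\begin{proof}
By Theorem~\ref{main}, the system of Theorem~\ref{plus} has a model which is not \dch\ chaotic. The second property of this model follows from Fact~\ref{dl}(2).
\end{proof}

\section{Open problems}

The proof of Theorem~\ref{minimal} produces mean proximal pairs in every minimal model, but it does not produce mean asymptotic pairs. So it leaves open whether Theorem~\ref{tight} can be strengthened.

\begin{que}
Does every tight ergodic system have a minimal, or even a strictly ergodic, mean distal model?
\end{que}

By Theorem~\ref{minimal}, the presence of DC2 in all minimal models is an isomorphism invariant strictly weaker than measure-theoretic chaos.

\begin{que}
Does this invariant have an intrinsic description? Is it equivalent to the presence of DC2 in all uniquely ergodic models?
\end{que}

\end{document}
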